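\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\DeclareMathOperator{\supp}{supp}

\title[Rigidity of almost normal subgroups]{A short proof of quasi-isometric rigidity for almost normal Poincar\'e duality subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an almost normal coarse $PD_n$ subgroup of a group $G$ of type $F_{n+1}$, and suppose that $G/H$ has at least three ends. Margolis proved that every finitely generated group quasi-isometric to $G$ has an almost normal subgroup quasi-isometric to $H$, with quotient space quasi-isometric to $G/H$. We give a short proof that starts from the definition of a coarse $PD_n$ space and uses no theory of coarse separation. It yields the quantitative form of the theorem for coarse bundles, and it requires only that $G$ be finitely generated.
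\end{abstract}
\maketitle

\section{Introduction}

Geometric group theory asks which algebraic features of a finitely generated group are determined by its quasi-isometry type. Having a normal subgroup of a given kind is usually not such a feature: the simple groups of Burger--Mozes \cite{BM97} are quasi-isometric to a product of two free groups. A weaker notion behaves better. A subgroup $H\leq G$ is \emph{almost normal}, or commensurated, if $H\cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$ for all $g\in G$. When $G$ is finitely generated, the Hausdorff distance between left cosets is then a metric on $G/H$. We call this metric space the \emph{quotient space} and write $e(G/H)$ for its number of ends. Margolis \cite{Mar21} raised the following problem.

\begin{ques}
For which almost normal subgroups $H\leq G$ does every finitely generated group quasi-isometric to $G$ have an almost normal subgroup quasi-isometric to $H$, with quotient space quasi-isometric to $G/H$?
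\end{ques}

His main theorem concerns the coarse Poincar\'e duality groups, or coarse $PD_n$ groups, of Kapovich--Kleiner \cite{KK05}. These include $\bZ^n$ and all other fundamental groups of closed aspherical $n$-manifolds. The purpose of this article is to give a short proof of that theorem, in the following form.

\begin{thm}\label{thm:main}
Let $n\geq 1$, let $G$ be a finitely generated group, and let $H\leq G$ be an almost normal coarse $PD_n$ subgroup with $e(G/H)\geq 3$. Every finitely generated group $G'$ quasi-isometric to $G$ has an almost normal coarse $PD_n$ subgroup $H'$ such that $H'$ is quasi-isometric to $H$ and $G'/H'$ is quasi-isometric to $G/H$.
\end{thm}

This is \cite[Theorem 1.4]{Mar21}, except that there $G$ is assumed to be of type $F_{n+1}$, or at least $FP_{n+1}$. To our knowledge the statement is new without such an assumption. We deduce it from Theorem \ref{thm:bundle}, which says that quasi-isometries send cosets to cosets with an error depending only on their constants. That result also recovers the quantitative theorem for coarse bundles \cite[Theorem 4.1]{Mar21} on which the applications in that paper rest, again with no finiteness hypothesis on the total space.

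The case of Theorem \ref{thm:main} in which $G/H$ is quasi-isometric to a tree is due to Mosher--Sageev--Whyte \cite[Theorem 2]{MSW03}, building on Farb--Mosher \cite{FM00}. Vavrichek \cite{Vav13} obtained part of the theorem for two-ended $H$. The general proof in \cite{Mar21} draws on a substantial body of coarse topology. It uses the fibration and Jordan separation theorems of \cite{KK05} to show that $H$ has three essential complementary components. It then takes the subgroup $H'$ from the main theorem of \cite{Mar18}. Finally, it controls the cosets of $H'$ by means of cohomological lemmas from \cite{Mar18}, the packing theorem of \cite{KK05} and a counting argument modelled on \cite{Vav13}.

We use none of these results, and we take the steps in the opposite order. First we show that a quasi-isometry $f$ of $G$ preserves the cosets of $H$. The subgroup $H$ divides $G$ into three sides, and the fundamental cycle of $H$ bounds an infinite chain in each of them. Every infinite $(n+1)$-cycle has a mod $2$ degree, which records whether it crosses $H$, and a cycle of degree one passes near every point of $H$. Take the image under $f$ of a cycle of degree one, cut it so as to separate two of the sides, and close up both pieces inside the third side. One of the two resulting cycles passes near every point of $f(H)$, so $f(H)$ cannot go deep into two sides. Preservation of cosets follows quickly. We only ever fill cycles near a single coset, which is why the finiteness properties of $G$ play no role. Once cosets are known to be preserved, no more topology is needed: $H'$ is the stabiliser of the partition into three sides, taken modulo finitely many cosets.

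Several of the ideas have precedents. Whyte proved that fibres are preserved by following the supports of infinite cycles; see Mosher's account \cite[\S2]{Mos09}. His cycles have top dimension in a uniformly contractible complex, so their supports are canonical. This fails in our setting, and the degree takes its place. Lemma \ref{lem:noncrossing} is a homological counterpart of the non-crossing lemma \cite[Lemma 6.13]{Mar18}, which also relies on a third side. Trapping a fibre between two parallel fibres is the idea of \cite[Lemma 4.8]{Mar21}; we observe that it gives uniform constants directly. Our construction of $H'$ adapts the quasi-edges of \cite[\S3]{MSW03}, and is related to the use of Kleiner's mobility sets in \cite{Mar18}. In the language of \cite{Mar22}, it produces a coarse stabiliser.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and extracts the one consequence of Poincar\'e duality that we need. Section \ref{sec:bundles} describes the bundles we work with, and Section \ref{sec:rigidity} proves Theorem \ref{thm:main}. Appendix \ref{sec:appendix}, which is not needed for Theorem \ref{thm:main}, checks that the coarse bundles of \cite[Theorem 4.1]{Mar21} fit our framework.

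\section{Preliminaries}\label{sec:prelim}

\subsection*{Coarse geometry}
All our metric spaces have finite balls. Finitely generated groups carry word metrics, and a connected graph is identified with its vertex set and given the path metric. We write $N_r(A)$ for the closed $r$-neighbourhood of $A$, and $\dH$ for Hausdorff distance.

Let $\rho:[0,\infty)\to[0,\infty)$ be non-decreasing. A map $f:X\to Y$ is a \emph{$\rho$-coarse equivalence} if there is a map $\bar f:Y\to X$ such that $f$ and $\bar f$ send points at distance at most $r$ to points at distance at most $\rho(r)$, and $\bar ff$ and $f\bar f$ move points by at most $\rho(0)$. When $\rho(r)=Kr+K$ for a positive integer $K$, we call $f$ a \emph{$K$-quasi-isometry}. A quasi-isometry in the usual sense is a $K$-quasi-isometry for some $K$ depending only on its constants.

On a finitely generated subgroup, the word metric and the subspace metric are both left-invariant with finite balls. The identity is therefore a coarse equivalence between them. We record a standard consequence.

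\begin{lem}\label{lem:fg}
Let $H$ and $H'$ be subgroups of finitely generated groups, and suppose that they are coarsely equivalent in their subspace metrics. If $H$ is finitely generated then so is $H'$, and their word metrics are quasi-isometric.
\end{lem}
\begin{proof}
Mapping edge paths of $H$ into $H'$, we find an $r$ such that any two elements of $H'$ are joined by a sequence in $H'$ with steps of length at most $r$. So $H'\cap N_r(1)$ generates $H'$. A coarse equivalence between word metrics is Lipschitz by the triangle inequality, as is its coarse inverse.
\end{proof}

\subsection*{Coarse homology}
Coefficients are always in $\bZ_2$. A \emph{$k$-simplex} of a metric space $X$ is a tuple $(x_0,\dots,x_k)\in X^{k+1}$. A \emph{$k$-chain of scale $r$} is a formal sum, possibly infinite, of $k$-simplices of diameter at most $r$. A \emph{chain} is a chain of some scale, and its \emph{support} is the set of vertices of its simplices. Since balls are finite, the usual formula defines a boundary operator $\partial$, which increases neither scale nor support. The resulting homology is the \emph{coarse homology} $HX_*(X)$.

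A coarse equivalence $f$ is finite-to-one, so applying it to vertices gives a chain map $f_\#$ with $\supp(f_\#c)\subseteq f(\supp c)$. Suppose $g:X\to X$ moves points by at most $a$, and $c$ is a cycle of scale $r$. The prism operator
\[(x_0,\dots,x_k)\mapsto\sum_{j=0}^k(x_0,\dots,x_j,g(x_j),\dots,g(x_k))\]
shows that $c+g_\#c$ bounds a chain of scale $r+2a$. In particular, coarse equivalences induce isomorphisms on coarse homology.

\subsection*{Coarse Poincar\'e duality}
By definition \cite{KK05}, \cite[\S2]{Mar21}, a \emph{coarse $PD_n$ space} $F$ comes with a connected cell complex $\bF$, each of whose cells is placed at a point of $F$. Every point carries at least one vertex and finitely many cells of each dimension. Cellular chains and cochains thus have supports in $F$. Call a linear map between chain or cochain complexes \emph{local} if, in each dimension, it enlarges supports by a bounded amount. The definition provides the following properties, and we use no others.
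\begin{enumerate}[(P1)]
\item The boundary operator of the cellular chain complex $C_\bullet(\bF)$ is local.
\item For all $k$ and $r$ there is an $s$ such that every reduced cellular $k$-cycle supported in a ball $N_r(x)$ bounds a chain supported in $N_s(x)$.
\item There is a chain homotopy equivalence $P:C_\bullet(\bF)\to C_c^{n-\bullet}(\bF)$ to the finitely supported cochains, such that $P$, its homotopy inverse and both homotopies are local.
\end{enumerate}
A \emph{coarse $PD_n$ group} is a finitely generated group whose word metric makes it such a space. A finitely generated group quasi-isometric to a coarse $PD_n$ group is again one \cite[Remark 4.4]{Mar18}.

\begin{lem}\label{lem:pd}
Let $W$ be $\rho$-coarsely equivalent to a coarse $PD_n$ space $F$. Then $HX_n(W)\cong\bZ_2$, generated by a cycle whose scale depends only on $F$ and $\rho$. Moreover, for each $r$ there is an $s=s(F,\rho,r)$ such that for every $n$-cycle $c$ of scale $r$ in $W$:
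\begin{enumerate}[\normalfont(a)]
\item if $[c]=0$, then $c$ bounds a chain of scale $s$ in $W$;
\item if $[c]\neq0$, then $W=N_s(\supp c)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $W=F$. We begin with the usual comparison of coarse and cellular chains. Let $\Delta_\bullet$ be the complex of finite sums of simplices of $F$. It satisfies the analogue of (P2), by coning to $x$. Define chain maps $u:\Delta_\bullet\to C_\bullet(\bF)$ and $v:C_\bullet(\bF)\to\Delta_\bullet$ by induction on dimension. The map $u$ sends a point to a vertex placed there, and $v$ sends a vertex to its position. A higher simplex or cell is sent to a filling, given by (P2) or its analogue, of the image of its boundary. The same induction gives a homotopy $h$ from $vu$ to the identity, where $h\sigma$ fills $vu\sigma+\sigma+h\partial\sigma$, and likewise a homotopy from $uv$ to the identity.

Each of these four maps enlarges the support of a $k$-cell, or of a $k$-simplex of diameter at most $r$, by an amount bounded in terms of $k$ and $r$. So they extend to infinite chains, as do the maps in (P3). Hence $Pu$ induces an isomorphism $HX_n(F)\cong H^0(\bF)=\bZ_2$. If $[c]\neq 0$, then $Puc$ is the constant function $1$, whose support is all of $F$. This gives (b). If $[c]=0$, then $uc=\partial w$ for a possibly infinite cellular chain $w$, and $c=\partial(vw+hc)$. The scale of $vw$ is bounded independently of $w$, and that of $hc$ is bounded in terms of $r$. This gives (a).

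In general, let $f:W\to F$ be a $\rho$-coarse equivalence. Then $\bar f_\#$ carries a fixed generating cycle of $F$ to one of $W$. For (a), fill $f_\#c$ in $F$, apply $\bar f_\#$, and add the prism between $\bar f_\#f_\#c$ and $c$. For (b), note that $F=N_s(f(\supp c))$ implies $W=N_{\rho(s)+2\rho(0)}(\supp c)$.
\end{proof}

\section{Homogeneous bundles}\label{sec:bundles}

We use the following streamlined version of the coarse bundles of \cite{Why10,Mar21}.

\begin{defn}
Let $p:X\to B$ be a surjection from a metric space to a connected locally finite graph, and call the sets $X_b\coloneqq p^{-1}(b)$ \emph{fibres}. We say that $p$ is a \emph{homogeneous bundle} if there is a positive integer $\lambda$ such that for all $x,y\in X$ and $a,b\in B$:
\begin{enumerate}[(B1)]
\item $d_B(p(x),p(y))\leq d(x,y)$;
\item $\dH(X_a,X_b)\leq\lambda\, d_B(a,b)$;
\item some $\lambda$-quasi-isometry $t:X\to X$ satisfies $\dH(t(X_a),X_b)\leq\lambda$.
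\end{enumerate}
The bundle \emph{has fibre $F$} if some $X_b$, with the subspace metric, is coarsely equivalent to $F$.
\end{defn}

By (B3), the fibres are then all $\rho$-coarsely equivalent to $F$ for a single $\rho$.

\begin{prop}\label{prop:group bundle}
Let $H$ be an almost normal subgroup of a finitely generated group $G$. Let $B$ be the graph on $G/H$ in which distinct cosets are adjacent if they contain elements at distance one. Then $g\mapsto gH$ is a homogeneous bundle $G\to B$, and $B$ is bi-Lipschitz equivalent to the quotient space.
\end{prop}
\begin{proof}
Both $H$ and $gHg^{-1}$ are at finite Hausdorff distance from their intersection, and $\dH(gHg^{-1},gH)\leq d(1,g)$. So $\dH(H,gH)<\infty$ for all $g$. Choose $\lambda$ with $\dH(H,gH)\leq\lambda$ for all $g\in N_1(1)$. By left-invariance, adjacent cosets are at Hausdorff distance at most $\lambda$, which gives (B2). It also shows that every neighbour of $gH$ meets $N_\lambda(g)$, so $B$ is locally finite. Connectedness and (B1) are immediate, and left translations give (B3). Finally, (B1) and (B2) give $d_B\leq\dH\leq\lambda d_B$ on $G/H$.
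\end{proof}

Now let $p:X\to B$ be a homogeneous bundle whose base has at least three ends. We set up notation that remains in force throughout Section \ref{sec:rigidity}. Fix $o\in B$ and an integer $m\geq1$ such that $B\setminus N_{m-1}(o)$ has at least three infinite components. Let $U_1$ and $U_2$ be two of them, and put $U_3\coloneqq B\setminus(U_1\cup U_2)$. Every edge between different sets $U_i$ lies in $N_m(o)$, so
\begin{equation}\label{eqn:cut}
d_B(o,a)\leq m+d_B(a,b)\qquad\text{if $a\in U_i$, $b\in U_j$ and $i\neq j$.}
\end{equation}
By K\"onig's lemma there are geodesic rays $\gamma_1,\gamma_2,\gamma_3$ starting at $o$, with $\gamma_i(l)\in U_i$ for all $l\geq m$. Define
\[T_r\coloneqq p^{-1}(N_r(o)),\qquad C_i\coloneqq p^{-1}(U_i),\qquad C_i^r\coloneqq C_i\cup T_r.\]
We call the sets $T_r$ \emph{tubes} and the sets $C_i$ \emph{sides}. The sides partition $X$. Together with (B1) and \eqref{eqn:cut}, this gives
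\begin{equation}\label{eqn:sides}
N_s(C_i^r)\subseteq C_i^{r+s}\quad\text{and}\quad C_i^r\cap C_j^r=T_r\qquad\text{for $r\geq m$ and $i\neq j$.}
\end{equation}
By (B2) we have $X_o=T_0\subseteq T_r\subseteq N_{\lambda r}(X_o)$, so every inclusion between tubes is a coarse equivalence.

\section{QI rigidity of almost normal subgroups}\label{sec:rigidity}

Theorem \ref{thm:main} is a consequence of the following quantitative statement.

\begin{thm}\label{thm:bundle}
Let $p:X\to B$ be a homogeneous bundle whose fibre $F$ is a coarse $PD_n$ space and whose base has at least three ends.
\begin{enumerate}[\normalfont(i)]
\item For each $K$ there is an $R$ such that every $K$-quasi-isometry $f:X\to X$ satisfies
\[\dH\big(f(X_{p(x)}),X_{p(f(x))}\big)\leq R\qquad\text{for all $x\in X$.}\]
\item Every finitely generated group $G'$ quasi-isometric to $X$ has an almost normal subgroup $H'$ with the following property. For each $K$ there is an $R$ such that every $K$-quasi-isometry $f:G'\to X$ satisfies
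\[\dH\big(f(gH'),X_{p(f(g))}\big)\leq R\qquad\text{for all $g\in G'$.}\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f:G'\to G$ be a quasi-isometry. Proposition \ref{prop:group bundle} and Theorem \ref{thm:bundle}(ii) give an almost normal subgroup $H'\leq G'$ and a constant $R$ with $\dH(f(gH'),f(g)H)\leq R$ for all $g\in G'$. In particular $H'$ is coarsely equivalent to $f(1)H$, which is isometric to $H$. By Lemma \ref{lem:fg}, $H'$ is finitely generated and quasi-isometric to $H$. It is therefore a coarse $PD_n$ group.

Choose a representative $g$ of each coset of $H'$, and send $gH'$ to $f(g)H$. The inequalities that make $f$ a quasi-isometry hold equally for Hausdorff distances between subsets, so this is a quasi-isometric embedding $G'/H'\to G/H$. It is coarsely surjective by (B1) and (B2), since $f$ is.
\end{proof}

From now on we fix a bundle as in Theorem \ref{thm:bundle}. All constants may depend on this bundle and on the choices made in Section \ref{sec:bundles} and Lemma \ref{lem:halfspace}.

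\subsection*{Half-spaces and degree}
By Lemma \ref{lem:pd} we have $HX_n(T_r)\cong\bZ_2$ for every $r$, and inclusions of tubes induce isomorphisms. So an $n$-cycle $c$ supported in a tube has a class $[c]\in\bZ_2$ that does not depend on the tube.

\begin{lem}\label{lem:halfspace}
There is an $n$-cycle $\mu$ in $X_o$ with $[\mu]=1$, and there are $(n+1)$-chains $Y_1,Y_2,Y_3$ with $\partial Y_i=\mu$ and $\supp Y_i\subseteq C_i^m$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:pd}, the groups $HX_n(X_b)$ are generated by cycles $\mu_b$ of a common scale. Put $\mu\coloneqq\mu_o$. If $a$ and $b$ are adjacent, then by (B2) the inclusions of $X_a$ and $X_b$ into $X_a\cup X_b$ are coarse equivalences with uniform control. So $\mu_a$ and $\mu_b$ both generate $HX_n(X_a\cup X_b)\cong\bZ_2$. By Lemma \ref{lem:pd}(a), $\mu_a+\mu_b=\partial\tau_{ab}$ for a chain $\tau_{ab}$ in $X_a\cup X_b$ whose scale is independent of $a$ and $b$. Let $Y_i$ be the sum of the $\tau_{ab}$ over the edges of $\gamma_i$. Each simplex occurs in at most two summands, and the boundary telescopes to $\mu$.
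\end{proof}

For a chain $w$, let $w|_i$ be the sum of those simplices of $w$ whose first vertex lies in $C_i$. Thus $w=w|_1+w|_2+w|_3$. If $w$ has scale $r$, then
\begin{equation}\label{eqn:restrict}
\partial(w|_i)+(\partial w)|_i\quad\text{is supported in $T_{m+r}$.}
\end{equation}
Indeed, a simplex contained in one side contributes zero, and a simplex meeting two sides lies in $T_{m+r}$ by \eqref{eqn:sides}. In particular, if $z$ is an $(n+1)$-cycle of scale $r$, then $\partial(z|_i)$ is an $n$-cycle of scale $r$ in $T_{m+r}$. We define the \emph{degree} of $z$ by
\[\deg z\coloneqq[\partial(z|_1)]\in\bZ_2.\]

\begin{lem}\label{lem:degree}
The degree defines a homomorphism $HX_{n+1}(X)\to\bZ_2$, and $\deg(Y_1+Y_2)=1$. For each $r$ there is an $s$ such that every $(n+1)$-cycle $z$ of scale $r$ and degree one satisfies $X_o\subseteq N_s(\supp z)$.
\end{lem}
\begin{proof}
The degree is clearly additive. If $z=\partial w$, then $z|_1+\partial(w|_1)$ lies in a tube by \eqref{eqn:restrict}. Its boundary is $\partial(z|_1)$, so $\deg z=0$.

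Next let $z=Y_1+Y_2$. Every simplex of
\[z|_1+Y_1=Y_2|_1+Y_1|_2+Y_1|_3\]
has its first vertex in $T_m$, so this chain lies in a tube. Its boundary is $\partial(z|_1)+\mu$, so $\deg z=[\mu]=1$.

The last assertion is Lemma \ref{lem:pd}(b), applied in $W=T_{m+r}$ to the cycle $\partial(z|_1)$, whose support is contained in that of $z$.
\end{proof}

\subsection*{Quasi-isometries preserve fibres}
In this subsection, \emph{bounded} means bounded in terms of $K$ alone. The next lemma is the main step.

\begin{lem}\label{lem:noncrossing}
For each $K$ there is an integer $D\geq m$ such that, for every $K$-quasi-isometry $f:X\to X$ and every $b\in B$, the set $f(X_b)$ is contained in one of $C_1^D$, $C_2^D$ and $C_3^D$.
\end{lem}
\begin{proof}
By (B3), $f(X_b)$ lies in a bounded neighbourhood of $ft(X_o)$ for some $\lambda$-quasi-isometry $t$. In view of \eqref{eqn:sides}, we may replace $f$ by $ft$, increase $K$, and assume that $b=o$. Let $\{i,j,k\}=\{1,2,3\}$. It suffices to find a bounded $D$ such that $f(X_o)\setminus T_D$ does not meet both $C_i$ and $C_j$.

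The cycle $z\coloneqq f_\#(Y_1+Y_2)$ has bounded scale $r$. Since $\bar f_\#z$ is homologous to $Y_1+Y_2$, it has degree one. Put $\epsilon\coloneqq[\partial(z|_i)]\in\bZ_2$. By Lemma \ref{lem:pd}(a), there is a chain $w$ of bounded scale in $T_{m+r}$ with $\partial w=\partial(z|_i)+\epsilon\mu$. Then
\[z'\coloneqq z|_i+w+\epsilon Y_k\qquad\text{and}\qquad z''\coloneqq z|_j+z|_k+w+\epsilon Y_k\]
are cycles of bounded scale with $z'+z''=z$. They are supported in $C_i^{m+r}\cup C_k^{m+r}$ and in $C_j^{m+r}\cup C_k^{m+r}$ respectively.

As the degree is additive, $\deg(\bar f_\#y)=1$ for some $y\in\{z',z''\}$. Lemma \ref{lem:degree} gives a bounded $s$ with $X_o\subseteq N_s(\bar f(\supp y))$, and therefore
\[f(X_o)\subseteq N_{Ks+2K}(\supp y).\]
Take $D\geq m+r+Ks+2K$. By \eqref{eqn:sides}, the set $f(X_o)\setminus T_D$ misses $C_j$ if $y=z'$, and misses $C_i$ if $y=z''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}(i)]
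Suppose first that $f(x)\in T_\lambda$. We claim that $f(X_{p(x)})\subseteq T_r$ for a bounded $r$. Let $D$ be as in Lemma \ref{lem:noncrossing}. For $i=1,2$, use (B2) to choose a point $y_i$ in the fibre over $\gamma_i(D+K+1)$ at bounded distance from $f(x)$. Then $x_i\coloneqq\bar f(y_i)$ is at bounded distance from $x$. For $j\neq i$ we have $y_i\notin C_j^{D+K}$, so $f(x_i)\notin C_j^D$ by \eqref{eqn:sides}. Lemma \ref{lem:noncrossing} therefore forces
\[f(X_{p(x_i)})\subseteq C_i^D.\]
By (B1) and (B2), $X_{p(x)}$ lies in a bounded neighbourhood of each $X_{p(x_i)}$. So \eqref{eqn:sides} gives a bounded $r$ with $f(X_{p(x)})\subseteq C_1^r\cap C_2^r=T_r$, as claimed.

For arbitrary $x$, choose a $\lambda$-quasi-isometry $t$ with $\dH(t(X_{p(f(x))}),X_o)\leq\lambda$. Then $tf(x)\in T_\lambda$. By the claim applied to $tf$, the set $tf(X_{p(x)})$ lies in a bounded neighbourhood of $X_o$, and hence of $t(X_{p(f(x))})$. Applying $\bar t$, we see that $f(X_{p(x)})$ lies in a bounded neighbourhood of $X_{p(f(x))}$.

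The same conclusion for $\bar f$ at the point $f(x)$ places $\bar f(X_{p(f(x))})$ in a bounded neighbourhood of $X_{p(\bar ff(x))}$, and hence of $X_{p(x)}$. Applying $f$ gives the reverse inclusion.
\end{proof}

\subsection*{Construction of the subgroup}
Let $G'$ be a finitely generated group quasi-isometric to $X$. Fix a $\kappa$-quasi-isometry $\phi:G'\to X$ with $\phi(1)\in X_o$, which can be arranged by changing one value of any given quasi-isometry. Put
\[q\coloneqq p\phi:G'\to B\qquad\text{and}\qquad\delta(x,y)\coloneqq d_B(q(x),q(y)).\]
Every vertex of $B$ is within distance $\kappa$ of $q(G')$.

\begin{lem}\label{lem:lipschitz}
There is an $L$ such that $\delta(gx,gy)\leq L\delta(x,y)+L$ for all $g,x,y\in G'$.
\end{lem}
\begin{proof}
The maps $f_g:X\to X$ given by $f_g(\xi)=\phi(g\bar\phi(\xi))$ are $K$-quasi-isometries for a single $K$, and $f_g(\phi(x))$ is within $\kappa^2+\kappa$ of $\phi(gx)$. By (B2) there is a point $\xi$ in the fibre through $\phi(y)$ with $d(\phi(x),\xi)\leq\lambda\delta(x,y)$. The vertex $p(f_g(\xi))$ is within $K\lambda\delta(x,y)+K$ of $p(f_g(\phi(x)))$. By Theorem \ref{thm:bundle}(i), it is also within $R$ of $p(f_g(\phi(y)))$. The triangle inequality finishes the proof.
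\end{proof}

Call a subset $S\subseteq G'$ \emph{small} if $q(S)$ is finite. Finite unions and metric neighbourhoods of small sets are small. By Lemma \ref{lem:lipschitz}, so are their left translates.

\begin{lem}\label{lem:stabiliser}
There is a small subgroup $H'\leq G'$ such that every small set is contained in finitely many left cosets of $H'$.
\end{lem}
\begin{proof}
The group $G'$ acts on colourings $\psi:G'\to\{1,2,3\}$ by $(g\psi)(x)=\psi(g^{-1}x)$. Call two colourings equivalent if they agree outside a small set; the action respects this relation. Let $\chi$ be the colouring equal to $i$ on $q^{-1}(U_i)$, and let $H'$ be the stabiliser of its equivalence class.

Put $M\coloneqq L(2\kappa+1)+L$ and $E\coloneqq L(m+M)+L+\kappa$. We first show the following, for every $g\in G'$.
\begin{itemize}
\item[$(*)$] If $V\subseteq B$ is connected and disjoint from $N_E(q(g))$, then $g\chi$ is constant on $q^{-1}(N_\kappa(V))$.
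\end{itemize}
By following a path in $V$, we can join any two points of $q^{-1}(N_\kappa(V))$ by a sequence in this set whose consecutive terms $x,y$ satisfy $\delta(x,y)\leq2\kappa+1$. Suppose that $g\chi$ takes different values on such a pair. Then $q(g^{-1}x)$ and $q(g^{-1}y)$ lie in different sets $U_i$, and are at distance at most $M$. So $\delta(g^{-1}x,1)\leq m+M$ by \eqref{eqn:cut}, and hence $\delta(x,g)\leq E-\kappa$. This contradicts $q(x)\in N_\kappa(V)$, proving $(*)$.

Let $S$ be small. The set $\Omega\coloneqq N_E(q(S))$ is finite, so $B\setminus\Omega$ has finitely many components. For $g\in S$, the colouring $g\chi$ is constant on the preimage of each component by $(*)$. As $q^{-1}(\Omega)$ is small, these colourings fall into finitely many equivalence classes. Thus $S$ lies in finitely many left cosets of $H'$.

To see that $H'$ is small, suppose that $\delta(g,1)>E+m$. The ball $N_E(q(g))$ is connected and misses $N_m(o)$, so it lies in a single $U_k$. It therefore misses the connected set $V\coloneqq\gamma_i\cup\gamma_j$, where $\{i,j,k\}=\{1,2,3\}$. By $(*)$, $g\chi$ is constant on $q^{-1}(N_\kappa(V))$. But $\chi$ takes each of the values $i$ and $j$ on a subset of $q^{-1}(N_\kappa(V))$ that is not small. So $g\chi$ is not equivalent to $\chi$, and $g\notin H'$.
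\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}(ii)]
Let $H'$ be as in Lemma \ref{lem:stabiliser}. For $g\in G'$, the set $H'g$ lies in a neighbourhood of $H'$. It is therefore small, and lies in finitely many left cosets. In other words, the $H'$-orbit of $gH'$ is finite, so its stabiliser $H'\cap gH'g^{-1}$ has finite index in $H'$. Applying this to $g^{-1}$ as well, we find that $H'$ is almost normal.

By Proposition \ref{prop:group bundle}, every left coset of $H'$ lies in a neighbourhood of $H'$, and hence so does every small set. We can thus choose $a$ such that
\[q(H')\subseteq N_a(o)\qquad\text{and}\qquad q^{-1}(N_{L\kappa+L}(o))\subseteq N_a(H').\]
Let $g\in G'$. For $h\in H'$, Lemma \ref{lem:lipschitz} gives $\delta(gh,g)\leq La+L$, so $\phi(gh)$ is within $\lambda(La+L)$ of $X_{q(g)}$. Conversely, let $\xi\in X_{q(g)}$ and $x\coloneqq\bar\phi(\xi)$. Then $\delta(x,g)\leq\kappa$, so $\delta(g^{-1}x,1)\leq L\kappa+L$ and $x\in N_a(gH')$. Hence $\xi$ is within $\kappa a+2\kappa$ of $\phi(gH')$. We have shown that $\dH(\phi(gH'),X_{q(g)})$ is bounded independently of $g$.

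Finally, let $f:G'\to X$ be any $K$-quasi-isometry. It is within $K\kappa+K$ of $(f\bar\phi)\phi$, and $f\bar\phi$ is a quasi-isometry of $X$ with constants depending only on $K$ and $\kappa$. The required bound follows from the bound for $\phi$ and from part (i) applied to $f\bar\phi$.
\end{proof}

\appendix
\section{Quasi-homogeneous coarse bundles}\label{sec:appendix}

The quantitative theorem of \cite{Mar21} is stated for a \emph{quasi-homogeneous coarse bundle} $p:X\to B$ with fibre $F$. Here $X$, $B$ and $F$ are quasi-geodesic spaces of bounded geometry, and $p$ is coarse Lipschitz. For suitable constants $K$, $A$ and $E$, the sets $D_b\coloneqq p^{-1}(N_E(b))$ are uniformly coarsely equivalent to $F$ and satisfy $\dH(D_a,D_b)\leq Kd_B(a,b)+A$. Moreover, for all $x,y\in X$ there is a $K$-quasi-isometry $t$ of $X$ with $d(t(x),y)\leq A$ that carries each $D_a$ to within Hausdorff distance $A$ of some $D_c$.

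\begin{prop}\label{prop:normal form}
Let $p:X\to B$ be as above. After replacing the metric of $X$ by a quasi-isometric one, there is a homogeneous bundle $p':X\to B'$ with fibre $F$ such that $B'$ is quasi-isometric to $B$, and each fibre of $p'$ is at uniformly bounded Hausdorff distance from some $D_b$.
\end{prop}
\begin{proof}
Let $B'\subseteq B$ be a maximal set of points at pairwise distances greater than $2E$, and let $\pi:B\to B'$ be a nearest point map. Since $B$ is quasi-geodesic, joining points of $B'$ at distance at most $r$, for $r$ large, makes $B'$ a connected locally finite graph for which $\pi$ is a quasi-isometry. Put $p'\coloneqq\pi p$. For $b\in B'$ we have $N_E(b)\subseteq\pi^{-1}(b)\subseteq N_{2E}(b)$ in $B$, so the fibre $X_b$ of $p'$ satisfies
\[D_b\subseteq X_b\subseteq N_{2KE+A}(D_b).\]
Thus $p'$ is surjective and has fibre $F$, and adjacent fibres are at uniformly bounded Hausdorff distance. Replace $d(x,y)$ by $d(x,y)+d_{B'}(p'(x),p'(y))$. As $p'$ is coarse Lipschitz, the identity is a quasi-isometry between the two metrics. Now (B1) and (B2) hold.

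For (B3), let $a,b\in B'$, pick $x\in D_a$ and $y\in D_b$, and take $t$ and $c$ as above. In the original metric, $D_c$ comes within $2A$ of $y$. So $d_B(b,c)$ is uniformly bounded, and hence so is $\dH(t(X_a),X_b)$.
\end{proof}

Suppose now that $F$ is a coarse $PD_n$ space and that $B$ has at least three ends. Theorem \ref{thm:bundle}(ii), applied to $p'$, gives the conclusion of \cite[Theorem 4.1]{Mar21}. The hypothesis made there that $X$ is coarsely uniformly $n$-acyclic is not needed.

\end{document}
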